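\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{notat}{Notations and Conventions}
\numberwithin{equation}{section}

\newcommand{\cm}{Cohen-Macaulay}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Pbar}{\overline{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Depth of modular invariants]{A uniform bound for the depth of modular rings of invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

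\subjclass[2020]{13A50, 13C15, 13H10, 20J06}
\keywords{finite linear group, ring of invariants, depth, Cohen-Macaulay ring,
cohomological connectivity, bireflection, Sylow subgroup}

\begin{abstract}
Let $G\le\GL(V)$ be a finite group whose order is divisible by the characteristic $p$ of
the base field $k$. We prove that $\depth k[V]^G\le\dim V^g+2p-2$ for every element $g$ of
order $p$ whose fixed space is maximal. In particular, if $k[V]^G$ is {\cm} then some element
of order $p$ fixes a subspace of codimension at most $2p-2$; for $p=2$, it is a bireflection.
We also show that $H^i(G,k[V])\neq 0$ for some $0<i\le\max\{2,2p-3\}$. No hypothesis is made
on the structure of $G$, and the constants $2p-2$ and $2p-3$ cannot be lowered.
\end{abstract}

\maketitle

\section*{Introduction}

What does the {\cm} property of a ring of invariants $k[V]^G$ say about the finite linear
group $G$? If the characteristic $p$ of $k$ does not divide $|G|$, it says nothing, since it
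always holds \cite{he}. In the modular case one expects it to force the presence of unipotent
elements with large fixed spaces. Kemper \cite{ke1} proved that $G$ must be generated by
$p'$-elements and bireflections. This is a strong restriction on $p$-groups, but it is empty
for all groups without a quotient of order $p$. Lorenz and Pathak \cite[Corollary 5.4]{lp}
showed that if the Sylow $p$-subgroup of $G$ has order $p$, then its fixed space must have
codimension at most $2p-2$. For arbitrary $G$, Gordeev and Kemper \cite{gk} bound the depth of
$k[V]^G$ in terms of the branch locus, with an error term that depends on the group.

The purpose of this article is to remove the dependence on the group. We show that, for
\emph{every} finite $G\le\GL(V)$ and every $g\in G$ of order $p$ whose fixed space is maximal
among those of the elements of order $p$,
$$
\depth k[V]^G\le\dim V^g+\min\{2d-1,\,2p-2\}\ ,
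$$
where $d$ is the size of the largest Jordan block of $g$. For $d=2$, the minimum can be
replaced by $2$. Thus a modular group with {\cm} invariants always contains an element of
order $p$ whose fixed space has codimension at most $2p-2$. We also prove that the first
positive degree in which $H^*(G,k[V])$ is nonzero, the \emph{cohomological connectivity} of
\cite{fks}, is at most $2p-3$ for odd $p$ and at most $2$ for $p=2$.

The usual source of cohomology classes in this subject is $H^*(G,k)$. It cannot yield such
results, because it may vanish in arbitrarily many consecutive degrees starting from $1$
\cite{quillen}. In fact, no bound depending only on $p$ exists for nonlinear actions on
regular rings; see Section~\ref{SS:nonlinear}. We use linearity twice: to determine the
Sylow structure of minimal isotropy groups, and to construct classes whose coefficients are
nonconstant polynomials.

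The article is organized as follows. Section~\ref{S:local} provides two local estimates for
the depth, along the lines of \cite{es}, \cite{ke1}, \cite{lp} and \cite{ke4}.
Section~\ref{S:critical} studies the isotropy groups that are minimal subject to having order
divisible by $p$, and a relative version of them. Minimal isotropy groups were used by Lorenz
\cite{lorenz} to find bireflections in groups with {\cm} multiplicative invariants over
$\bbZ$. In our situation, their Sylow subgroups turn out to be vector spaces on which the
normalizer acts by scalars. The argument does not use the classification of finite simple
groups. Section~\ref{S:cohomology} constructs the cohomology classes. The main theorems are
stated and proved in Section~\ref{S:cm}. There we also determine the non-{\cm} locus when all
elements of order $p$ have large rank, and we show that if $k[V]^G$ is {\cm} and $G$ has no
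bireflection of order $p$, then the elements of order $p$ and rank at most $2p-2$ generate a
subgroup of index prime to $p$. Section~\ref{S:examples} contains examples. One of them
derives a quantitative form of Kemper's three copies conjecture \cite[Vermutung 3.12]{ke2} as
a special case of the depth bound.

\begin{notat}
We fix a field $k$ of characteristic $p>0$, a $k$-vector space $V$ of dimension $n$, and a
finite subgroup $G$ of $\GL(V)$, and we put $R=k[V]=S(V^*)$. Depth, cohomology and Jordan
forms are compatible with field extensions, so we take $k$ algebraically closed. The depth of
a graded algebra is taken at its irrelevant ideal. The isotropy group of $v\in V$ is $G_v$,
and the pointwise stabilizer of a subspace $U$ is $G_U$. Note that $G_U=G_v$ for a general
$v\in U$. The \emph{rank} of $g\in G$ is $\rank g=n-\dim V^g$, and $g$ is a
\emph{bireflection} if $\rank g\le 2$. If $g$ has order $p$ and its largest Jordan block has
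size $d$, then $2\le d\le p$, and we put
$$
b(g)=\begin{cases} 2d-2 & \text{if $d=2$ or $d=p$,}\\ 2d-1 & \text{otherwise.}\end{cases}
$$
Thus $b(g)\le 2p-2$. An element $g$ of order $p$ is called \emph{small} if $\rank g\le b(g)$.
\end{notat}


\section{Local estimates} \label{S:local}

\subsection{Isotropy groups}
The first lemma is essentially due to Kemper \cite{ke4}.

\begin{lem} \label{L:isotropy}
Let $v\in V$ and $H=G_v$.
\begin{enumerate}
\item[(a)] The local ring of $R^G$ at $v$ has the same depth as $R^H$. Hence
$\depth R^G\le\depth R^H$.
\item[(b)] If $H^i(H,R)\neq 0$ then $H^i(G,R)\neq 0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\widehat{A}$ be the completion of $A=R^G$ at $v$. The $G$-module
$\widehat{A}\otimes_AR=\prod_{w\in Gv}\widehat{R}_w$ is coinduced from the $H$-module
$\widehat{R}_v$, and translation by $v$ commutes with $H$. So flatness and Shapiro's Lemma
give
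$$
\widehat{A}\otimes_AH^i(G,R)\cong H^i(H,\widehat{R}_v)\cong H^i(H,\widehat{R}_0)
\qquad(i\ge 0)\ .
$$
The same argument, applied to $H$ and $0$, identifies the last term with the completion of
the finitely generated graded $R^H$-module $H^i(H,R)$ at the irrelevant ideal. This proves
(b) and, for $i=0$, the first assertion of (a). The second follows because the depth of a
graded algebra does not exceed its depth at any maximal ideal.
\end{proof}

\subsection{Detecting local cohomology}
The next lemma is a relative form of the upper bound in \cite[Proposition 4.3]{lp}. It
requires no vanishing of cohomology in lower degrees.

\begin{lem} \label{L:detect}
Let $H\le\GL(V)$ be finite, $U=V^H$, and let $M$ be a normal subgroup of $H$ such that
$H_vM/M$ is a $p'$-group for all $v\in V\setminus U$. Let $D\trianglelefteq Q\le H$ be
subgroups with $D\le M$ and $R^D$ {\cm}. If the natural map
$$
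H^i(H/M,R^M)\to H^i(Q/D,R^D)
$$
is nonzero for some $i>0$, then $\depth R^H\le\dim U+i+1$.
\end{lem}

\begin{proof}
Put $c=n-\dim U$. We may assume that $i<c$. Let $\fa$ be the ideal of $R^H$ consisting of the
invariants that vanish on $U$. For an $R^H$-module $Y$, let $\check{C}(Y)$ be the \v{C}ech
complex $\bigoplus Y_{f_a}\to\bigoplus Y_{f_af_b}\to\cdots$ on a finite set of generators
$f_a$ of $\fa$, starting in degree $0$. The augmentation $Y\to\check{C}(Y)$ gives a
commutative square, in which $\bbH$ denotes hypercohomology:
$$
\begin{array}{ccc}
H^i(H/M,R^M) & \longrightarrow & \bbH^i(H/M,\check{C}(R^M))\\
\downarrow & & \downarrow\\
H^i(Q/D,R^D) & \longrightarrow & \bbH^i(Q/D,\check{C}(R^D))
\end{array}
$$
The augmented \v{C}ech complex of $R^D$ computes $H^*_{\fa}(R^D)$. This vanishes in degrees
below $c$, since $R^D$ is {\cm} and $\fa R^D$ has height $c$. Therefore the bottom map is
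injective, and so $\bbH^i(H/M,\check{C}(R^M))\neq 0$.

The inertia group in $H/M$ of the maximal ideal of $R^M$ given by $v$ is $H_vM/M$. By
\cite[Lemma 1.1]{lp} and the Nullstellensatz, every $f\in\fa$ has a power in the image of the
trace $R^M\to R^H$. That image annihilates $H^j(H/M,R^M)$ for $j>0$ \cite[Lemma 1.3]{lp}.
Hence all terms of $\check{C}(R^M)$ are acyclic for $H/M$, and
$$
\bbH^i(H/M,\check{C}(R^M))=H^i(\check{C}(R^H))=H^{i+1}_{\fa}(R^H)\ .
$$
Thus $\depth(\fa,R^H)\le i+1$. Finally, $\depth R^H\le\depth(\fa,R^H)+\dim R^H/\fa$; see
\cite[Exerc.~1.2.23]{bruns}.
\end{proof}


\section{Critical pairs} \label{S:critical}

\subsection{} \label{SS:pairs}
Let $H\le\GL(V)$ be finite and let $M$ be a normal subgroup of index divisible by $p$. We
call $(H,M)$ a \emph{critical pair} if
$$
V^g=V^H\qquad\text{for all $p$-elements $g\in H\setminus M$.}
$$
Such pairs arise as follows. Let $N$ be a normal subgroup of $G$ of index divisible by $p$,
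and let $U$ be maximal among the fixed spaces of the $p$-elements of $G\setminus N$. Then
$(G_U,G_U\cap N)$ is critical, and the fixed space of $G_U$ is $U$.

For the rest of this section, $(H,M)$ is a critical pair, $U=V^H$, and $P$ is a Sylow
$p$-subgroup of $H$. By the Schur-Zassenhaus Theorem, the normalizer of $P$ in $H$ has the
form $P\rtimes K$. If $v\notin U$ then all $p$-elements of $H_v$ belong to $M$. So $H$ and
$M$ satisfy the hypothesis of Lemma~\ref{L:detect}.

\subsection{A Frattini argument}

\begin{lem} \label{L:frattini}
Let $S$ be a subgroup of $H$ all of whose $p$-elements belong to $M$. If $S$ is normalized by
a $p$-element $g\in H\setminus M$, then $S$ is a $p$-group.
\end{lem}

\begin{proof}
Let $Q$ be a Sylow subgroup of $S$ for a prime other than $p$. By Sylow's Theorem, the coset
$Sg$ contains an element that normalizes $Q$. Let $h$ be the $p$-part of this element. Then
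$h$ normalizes $Q$, and $h\in Sg$ because $S\langle g\rangle/S$ is a $p$-group. Since $SM/M$
is a $p'$-group, we have $g\notin SM$. Hence $h\notin M$, and so $V^h=U\subseteq V^Q$. Now
$V=V^Q\oplus[V,Q]$, and the unipotent element $h$ stabilizes $[V,Q]$ without fixing a nonzero
vector in it. Therefore $[V,Q]=0$, that is, $Q=1$.
\end{proof}

Taking $S=M$, we see that $M$ is a $p$-group. So $M\le P$, and we write $\Pbar=P/M$.

\subsection{The Sylow subgroup}

\begin{prop} \label{P:structure}
\begin{enumerate}
\item[(a)] There is a faithful character $\chi\colon K\to k^*$ such that $\Pbar$ is a vector
space over the finite field $F=\bbF_p(\chi(K))$ and each $\kappa\in K$ acts on $\Pbar$ as the
scalar $\chi(\kappa)$.
\item[(b)] For every $k[H/M]$-module $Y$ and all $i>0$, restriction is an isomorphism
$H^i(H/M,Y)\cong H^i(\Pbar,Y)^K$.
\item[(c)] There is a vector $v\in V$ such that $D=H_v$ is contained in $M$, $D$ is normal in
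$P$, and $P/D$ is elementary abelian.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a simple $kK$-submodule $L$ of $(V/U)^P$ and define
$$
\Phi\colon P\to\Hom_k(L,U)\ ,\qquad\Phi(g)(v+U)=gv-v\ .
$$
This is a $K$-equivariant group homomorphism. For $g\in P\setminus M$, the map $\Phi(g)$ is
injective, because $V^g=U$. In particular, $\Ker\Phi\le M$ and
$\Pbar\cong\Phi(P)/\Phi(M)$.

We claim that $\dim L=1$. By Maschke's Theorem, $\Phi(P)$ has a simple $\bbF_pK$-submodule
$E$ with $E\cap\Phi(M)=0$. The endomorphism ring of $E$ is a finite division ring, hence
commutative. So $k\otimes_{\bbF_p}E$ is a multiplicity-free semisimple $kK$-module. Its image
$kE$ in the isotypic module $\Hom_k(L,U)=L^*\otimes U$ is therefore simple, and hence
$kE=\Hom_k(L,U_0)$ for a line $U_0\subseteq U$. Since the nonzero elements of $E$ are
injective maps, the claim follows.

Thus $K$ acts on $\Hom_k(L,U)$ through a character $\chi$, and $\Phi(P)$ and $\Phi(M)$ are
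$F$-subspaces. Suppose that a $p'$-element $\bar h\in H/M$ commutes with some
$1\neq\bar g\in\Pbar$. Lemma~\ref{L:frattini}, applied to the preimage of
$\langle\bar h\rangle$ in $H$, gives $\bar h=1$. This shows that $\chi$ is faithful, which
completes the proof of (a). It also shows that the centralizer of $\bar g$ in $H/M$ is a
$p$-group, and hence equals $\Pbar$. Consequently, distinct conjugates of $\Pbar$ intersect
trivially. Now (b) follows from the description of $H^i(H/M,Y)$ by stable elements
\cite[Theorem III.10.3]{brown}.

For (c), let $v+U$ span $L$. Then $H_v$ is the pointwise stabilizer of the $P$-stable
subspace $U+kv$, so it is normalized by $P$. By Lemma~\ref{L:frattini}, $H_v$ is a $p$-group.
Hence $H_v\le M\le P$, and so $H_v=\Ker\Phi$.
\end{proof}


\section{Cohomology in low degrees} \label{S:cohomology}

\subsection{The additive group of $F$} \label{SS:additive}
Keep the notation of Section~\ref{S:critical} and put $|F|=q=p^r$. Characters of the cyclic
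group $K$ will be called \emph{weights} and written additively. The weights $\chi_j=p^j\chi$
with $j\in\bbZ/r$ are pairwise distinct. We call them the \emph{twists}. Repetitions are
allowed in sums of twists.

Let $E=\{g_t\mid t\in F\}$ be a copy of the additive group of $F$, with $\kappa\in K$ acting
by $g_t\mapsto g_{\chi(\kappa)t}$. We recall the standard description of its cohomology;
cf.~\cite{quillen}. There are unique elements $\Delta_a\in kE$ with
\begin{equation} \label{E:expand}
g_t=\sum_{a=0}^{q-1}t^a\Delta_a\qquad(t\in F)\ .
\end{equation}
The equation $g_{s+t}=g_sg_t$ gives $\Delta_a\Delta_b=\binom{a+b}{a}\Delta_{a+b}$, where
$\Delta_a=0$ for $a\ge q$. Put $y_j=\Delta_{p^j}$ for $0\le j<r$, and read the index $j$
modulo $r$. Then $y_j$ has weight $\chi_j$,
$$
kE=k[y_0,\dots,y_{r-1}]/(y_0^p,\dots,y_{r-1}^p)\ ,
$$
and $\Delta_a=\prod_jy_j^{a_j}/a_j!$ if $a$ has the $p$-adic digits $a_j$. Replacing the
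parameter $t$ by $t^p$ shifts the indices of the $y_j$ and the $\chi_j$ cyclically. We will
use this freedom below.

Tensoring the periodic resolutions of $k$ over the algebras $k[y_j]/(y_j^p)$, we obtain a
complex that computes $H^*(E,Y)$ for any $kE$-module $Y$. Its cochains of degree $i$ are the
sums $m=\sum_\nu m_\nu\eps^\nu$ with $m_\nu\in Y$, where $\nu=(\nu_j)_{j\in\bbZ/r}$ runs over
the tuples of nonnegative integers with $|\nu|=\sum\nu_j=i$. Writing $\delta_j$ for the unit
vectors, the differential is given by
\begin{equation} \label{E:diff}
(\partial m)_\nu=\sum_{\nu_j\text{ odd}}\pm\,y_jm_{\nu-\delta_j}
+\sum_{\nu_j>0\text{ even}}\pm\,y_j^{p-1}m_{\nu-\delta_j}\ .
\end{equation}
In particular, the $\eps^\nu$ form a basis of $H^*(E,k)$. The resolution is $K$-equivariant,
and $\eps^\nu$ has weight $-w(\nu)$, where
\begin{equation} \label{E:weight}
w(\nu)=\sum_j\lfloor\nu_j/2\rfloor\chi_{j+1}+\sum_{\nu_j\text{ odd}}\chi_j\ .
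\end{equation}

\subsection{} \label{SS:setup}
For the rest of this section, \emph{$P$ is assumed to be elementary abelian}. By
Proposition~\ref{P:structure}, this is automatic if $M=1$. Our goal is to bound
$$
\eta=\inf\{i>0\mid\text{the map $H^i(H/M,R^M)\to H^i(P,R)$ is nonzero}\}\ .
$$
By Maschke's Theorem, we may identify $E$ with a $K$-stable subgroup of $P$ for which there
is a $K$-equivariant retraction $\pi\colon P\to E$ that is trivial on $M$.

\begin{lem} \label{L:classes}
Let $f\in R^P$ and $\zeta\in H^i(E,k)$, $i>0$, have opposite weights. If $f\zeta\neq 0$ in
$H^i(E,R)$ then $\eta\le i$.
\end{lem}

\begin{proof}
The class $f\pi^*(\zeta)\in H^i(\Pbar,R^M)$ is $K$-invariant. By
Proposition~\ref{P:structure}(b), it comes from $H^i(H/M,R^M)$. Its image in $H^i(P,R)$
restricts to $f\zeta$ on $E$.
\end{proof}

Let $X=V^*$ be the linear part of $R$, let $J$ be the radical of $kP$, and put $X_i=J^iX$.
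For $g\in P\setminus M$, both $(g-1)X$ and $X_1$ are equal to the annihilator of $U$. Since
$kP$ is commutative, it follows that
$$
X_i=(g-1)^iX\qquad(i\ge 0)\ ,
$$
as for the modules with the equal images property in \cite{cfs}. So all $g\in P\setminus M$
have the same largest Jordan block size $d$, and $X_{d-1}\neq 0=X_d$. Moreover, $X/X_1=U^*$
has weight $0$, and $g_1-1\equiv\sum_jy_j$ modulo $J^2$. Therefore:
\begin{equation} \label{E:layers}
\text{every weight of $X_i/X_{i+1}$ is a sum of $i$ twists.}
\end{equation}
Let $T$ denote the weight space of $X$ for the weight $0$. Then $X=T+X_1$, and so $T$
generates $X$ as a $kE$-module.

\subsection{The case $d<p$}

\begin{lem} \label{L:short}
If $d<p$ then $\eta\le 2d-2$.
\end{lem}

\begin{proof}
Choose a weight vector $0\neq x\in X_{d-1}$. It is $P$-invariant, and its weight has the form
$\chi_{j_1}+\dots+\chi_{j_{d-1}}$ by \eqref{E:layers}. This equals $w(\nu)$ for
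$\nu=\sum_l2\delta_{j_l-1}$. All $y_j^{p-1}$ annihilate $X$, so $x\eps^\nu$ is not a
coboundary by \eqref{E:diff}. Now apply Lemma~\ref{L:classes}.
\end{proof}

\subsection{The case $d=p$}
Here linear coefficients do not always suffice for the sharp bound.

\begin{lem} \label{L:long}
If $d=p>2$ then $\eta\le 2p-3$.
\end{lem}

\begin{proof}
Suppose that $\eta>2p-3$.

\emph{Step 1: No sum of $s$ twists with $1\le s\le p-1$ is zero.}
If $\chi_{j_1}+\dots+\chi_{j_s}=0$ then $\nu=\delta_{j_1}+\sum_{l>1}2\delta_{j_l-1}$ satisfies
$w(\nu)=0$. Lemma~\ref{L:classes} with $f=1$ gives $\eta\le 2s-1$, a contradiction. In
particular, $(p-1)\chi\neq 0$, and so $r\ge 2$.

\emph{Step 2: The weight of a nonzero weight vector $x\in X^P$ is not a sum of $s$ twists
with $1\le s\le p-2$.}
Suppose that $x$ has weight $\chi_{j_1}+\dots+\chi_{j_s}$ and put
$\nu=\sum_l2\delta_{j_l-1}$. By Lemma~\ref{L:classes}, $x\eps^\nu$ is a coboundary. So
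$x\in\sum_ly_{j_l-1}^{p-1}X$. Since $X_p=0$, the space $y_{j-1}^{p-1}X=y_{j-1}^{p-1}T$ has
weight $(p-1)\chi_{j-1}=\chi_j-\chi_{j-1}$. Hence, after renumbering, $x$ has weight
$\chi_{j_1}-\chi_{j_1-1}$. But then $\chi_{j_1-1}+\chi_{j_2}+\dots+\chi_{j_s}=0$, contrary to
Step 1.

\emph{Step 3: $y_iy_jX=0$ for $i\neq j$.}
The map $\sum_ly_l\colon X/X_1\to X_1/X_2$ is onto. So, given $m\in X$, there is $m'\in X$
with $\sum_ly_lm'\equiv y_jm$ modulo $X_2$. Comparing weights, we obtain $y_jm'\equiv y_jm$
and $y_im'\equiv 0$ modulo $X_2$. Therefore $y_iy_jm\equiv y_jy_im'\equiv 0$ modulo $X_3$.

Now suppose that $y_iy_jX\neq 0$. Then $m_1=y_iy_jm\neq 0$ for some $m\in T$. The $K$-stable
module $kP\,m_1$ contains a nonzero $P$-invariant of the form $zm_1$, where $z\in kP$ is a
weight vector. Let $a$ be maximal with $zX\subseteq X_a$. Then $z$ induces a nonzero map
$X/X_1\to X_a/X_{a+1}$, so the weight of $z$ is a sum of $a$ twists by \eqref{E:layers}. Thus
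the weight of $zm_1$ is a sum of $a+2$ twists. On the other hand,
$0\neq zm_1\in zX_3\subseteq X_{a+3}$ forces $a+2\le p-2$. This contradicts Step 2.

\emph{Step 4: A quotient of $X$.}
Since $X_{p-1}=(\sum_jy_j)^{p-1}X\neq 0$, Step 3 shows that $y_j^{p-1}X\neq 0$ for some $j$.
We may assume that $j=0$. Choose $0\neq x\in y_0^{p-1}X$. It is $P$-invariant of weight
$(p-1)\chi_0$. Let $Y$ be the quotient of $X$ by a $K$-stable $kE$-submodule that is maximal
subject to not containing $x$, and let $\bar x$ be the image of $x$. Then $Y^E=k\bar x$. We
claim that
$$
y_1Y=y_{-1}Y=0\ .
$$
Indeed, assume that $y_jY\neq 0$ and let $a$ be maximal with $y_j^aY\neq 0$. By Step 3, all
$y_i$ annihilate $y_j^aY$. So $y_j^aY=k\bar x$, and this space is the image of $y_j^aT$.
Hence $x$ has weight $a\chi_j$, and $a=p-1$ by Step 2. Thus $(p-1)\chi_j=(p-1)\chi_0$. For
$j=1$ this says $\chi_0+(p-2)\chi_1=0$, and for $j=-1$ it says $\chi_{-1}+(p-2)\chi_0=0$.
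Both are excluded by Step 1.

\emph{Step 5: The action on $Y\otimes Y$.}
By Step 3, $g_t$ acts on $Y$ as $1+\sum_i\sum_{a=1}^{p-1}t^{ap^i}y_i^a/a!$. Let
$1\le a,a'\le p-1$. As $r\ge 2$, the function $t^{ap^i}t^{a'p^{i'}}$ on $F$ equals $t^{p^j}$
only if $i=i'=j-1$ and $a+a'=p$. In all other cases, its reduced exponent has two nonzero
digits or a digit greater than $1$. So \eqref{E:expand} shows that $y_j$ acts on $Y\otimes Y$
as
$$
y_j\otimes 1+1\otimes y_j+\theta_{j-1}\ ,\qquad\text{where}\quad
\theta_i=\sum_{a=1}^{p-1}\frac{y_i^a\otimes y_i^{p-a}}{a!\,(p-a)!}\ .
$$
By Step 4, the elements $y_{-1}$, $y_0$ and $y_1$ act as $\theta_{-2}$,
$y_0\otimes 1+1\otimes y_0$ and $\theta_0$, respectively. (For $r=2$, we have $y_{-1}=y_1$.)
Now $\theta_i^2=0$, because $y_i^p=0$. Furthermore, since $p$ is odd, the polynomial
$\sum_{a=1}^{p-1}\xi_1^a\xi_2^{p-a}/(a!(p-a)!)$ vanishes for $\xi_2=-\xi_1$, so it is
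divisible by $\xi_1+\xi_2$. We conclude that
\begin{equation} \label{E:square}
y_{-1}^{p-1}=0\quad\text{and}\quad\Ker y_0\subseteq\Ker y_1\qquad\text{on $Y\otimes Y$.}
\end{equation}

\emph{Step 6: A class with coefficient $x^2$.}
Put $\lambda=2(p-2)\delta_{-1}$ and $\nu=\lambda+\delta_1$. Then $|\nu|=2p-3$, and
$w(\nu)=(p-2)\chi_0+\chi_1=2(p-1)\chi_0$ is the weight of $x^2$. By Lemma~\ref{L:classes},
$x^2\eps^\nu$ is a coboundary. Symmetrization gives a $kE$-map $S^2X\to Y\otimes Y$ with
$x^2\mapsto\bar x\otimes\bar x$. Hence $(\bar x\otimes\bar x)\eps^\nu=\partial m$ for some
cochain $m$ with values in $Y\otimes Y$. Since $y_{-1}^{p-1}$ acts as zero, the components
$\nu$ and $\lambda+\delta_0$ of \eqref{E:diff} read
$$
\pm y_1m_\lambda=\bar x\otimes\bar x\qquad\text{and}\qquad y_0m_\lambda=0\ .
$$
This contradicts \eqref{E:square}, and the lemma is proved.
\end{proof}

\subsection{The case $d=2$}

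\begin{lem} \label{L:quadratic}
If $d=2$ then $\eta\le 2$. If, in addition, $c=n-\dim U\ge 3$ then $\eta=1$.
\end{lem}

\begin{proof}
If $q=2$ then $\chi=0$, and Lemma~\ref{L:classes} with $f=1$ gives $\eta=1$. So let $q>2$.
The space $X_1$ consists of $P$-invariants and has a basis $x_1,\dots,x_c$ such that the
weight of each $x_a$ is a twist $\chi_{j_a}$. For odd $p$, the inequality $\eta\le 2$ is
contained in Lemma~\ref{L:short}. For $p=2$, we have $r\ge 2$, and so
$x_1\notin y_{j_1-1}X$ by comparison of weights. Thus $x_1\eps^{2\delta_{j_1-1}}$ is not a
coboundary, and again $\eta\le 2$.

Now let $c\ge 3$ and suppose that $\eta>1$. Choose any $u_a\in X$ with $(g_1-1)u_a=x_a$.
Since $y_jX$ has weight $\chi_j$, we have
$$
g_tu_a=u_a+t^{p^{j_a}}x_a\ ,
$$
and $X$ is the direct sum of the $kE$-modules $ku_a+kx_a$ and a trivial module. Hence
$S=k[u_1,x_1]\otimes k[u_2,x_2]$ and all its bihomogeneous components are direct summands of
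the $kE$-module $R$. We identify $H^1(E,k)$ with $\Hom(E,k)$, where $g_t\mapsto t^{p^j}$ has
weight $-\chi_j$.

First assume that $r=1$, so that $p$ is odd. View $\pi$ as a map $P\to\bbF_p$. By
Proposition~\ref{P:structure}(b) and our assumption $\eta>1$, the $K$-invariant cocycles
$g\mapsto\pi(g)x_a$ are coboundaries on $P$. Therefore the $u_a$ can be chosen of weight $0$
and with $gu_a=u_a+\pi(g)x_a$ for all $g\in P$. Then $f=x_1u_2-x_2u_1$ is $P$-invariant of
weight $\chi$. The image of $g_1-1$ in bidegree $(1,1)$ of $S$ is spanned by
$x_1u_2+x_2u_1$ and $x_1x_2$, so it does not contain $f$. Thus $g_t\mapsto tf$ is not a
coboundary, contradicting Lemma~\ref{L:classes}.

Next assume that $r\ge 2$. We can number the $x_a$ so that $j_2-j_1\neq -1$ in $\bbZ/r$: for
$r=2$ take two equal indices, and for $r\ge 3$ take any two in a suitable order. Shifting
indices, we may assume that $j_1=0$ and $j_2=j$ with $0\le j\le r-2$. Then
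$f=x_1^{p^j}x_2^{p-1}$ is $P$-invariant of weight $\chi_{j+1}$. By Lemma~\ref{L:classes},
there is $h\in S$ of bidegree $(p^j,p-1)$ with $g_th-h=t^{p^{j+1}}f$ for all $t\in F$.
Setting $x_1=x_2=1$, we obtain
$$
h(u_1+t,\,u_2+t^{p^j})-h(u_1,u_2)=t^{p^{j+1}}\ .
$$
Both sides have degree at most $p^{j+1}<q$ in $t$, so this is an identity of polynomials.
Give $u_1$ and $t$ degree $1$ and $u_2$ degree $p^j$. The component of $h(u_1,u_2)$ of degree
$p^{j+1}$ is $\gamma u_1^{p^j}u_2^{p-1}$ for some $\gamma\in k$. Taking components of this
degree and setting $u_2=0$ yields $\gamma(u_1+t)^{p^j}=t^{p^j}$, which is impossible.
\end{proof}

The results of this section combine as follows.

\begin{prop} \label{P:summary}
Let $(H,M)$ be a critical pair whose Sylow $p$-subgroup $P$ is elementary abelian, and let
$g\in P\setminus M$. Then
$$
\eta\le\max\{2,2p-3\}\qquad\text{and}\qquad\depth R^H\le\dim V^g+b(g)\ .
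$$
\end{prop}

\begin{proof}
The first inequality follows from Lemmas~\ref{L:short}, \ref{L:long} and \ref{L:quadratic}.
The second is trivial if $\rank g\le 2$. Otherwise, the same lemmas give $\eta+1\le b(g)$,
and Lemma~\ref{L:detect} applies with $Q=P$ and $D=1$.
\end{proof}


\section{The {\cm} property} \label{S:cm}

\subsection{The depth bound}
Throughout this section, $G\le\GL(V)$ is an arbitrary finite group of order divisible by $p$.

\begin{thm} \label{T:depth}
Let $g\in G$ have order $p$, and assume that $V^g$ is maximal under inclusion among the fixed
spaces of the elements of order $p$. Then
$$
\depth k[V]^G\le\dim V^g+b(g)\le\dim V^g+2p-2\ .
$$
In particular, if $k[V]^G$ is {\cm} then every such $g$ is small.
\end{thm}

\begin{proof}
Every $p$-element $h\neq 1$ has a power of order $p$. So $U=V^g$ is also maximal among the
fixed spaces of such $h$. Put $H=G_U$. By Section~\ref{SS:pairs}, the pair $(H,1)$ is
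critical, and its Sylow $p$-subgroups are elementary abelian by
Proposition~\ref{P:structure}. Now Lemma~\ref{L:isotropy}(a) and Proposition~\ref{P:summary}
give $\depth R^G\le\depth R^H\le\dim V^g+b(g)$.
\end{proof}

\subsection{Cohomological connectivity}

\begin{thm} \label{T:mu}
There is an $i$ with $0<i\le\max\{2,2p-3\}$ such that $H^i(G,k[V])\neq 0$.
\end{thm}

\begin{proof}
With $H$ as in the previous proof, Proposition~\ref{P:summary} gives $H^i(H,R)\neq 0$ for
some $i$ in this range. Apply Lemma~\ref{L:isotropy}(b).
\end{proof}

\subsection{The non-{\cm} locus}
By \cite[Proposition 3.1 and Lemma 1.1]{lp}, the ring $R^G$ is {\cm} at every point whose
isotropy group has order prime to $p$. In the absence of small elements, there are no further
{\cm} points.

\begin{cor} \label{C:locus}
If $R^G$ is {\cm} at $v\in V$ and $p$ divides $|G_v|$, then $G_v$ contains a small element.
Consequently, if $G$ has no small elements, for instance if all elements of order $p$ have
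rank at least $2p-1$, then $R^G$ is {\cm} at $v$ if and only if $p\nmid|G_v|$.
\end{cor}

\begin{proof}
By Lemma~\ref{L:isotropy}(a), $R^{G_v}$ is {\cm}. Apply Theorem~\ref{T:depth} to $G_v$.
\end{proof}

For $p=2$, the small elements are the bireflections of order $2$. So, in characteristic $2$,
a finite linear group without such bireflections has {\cm} invariants exactly if its order is
odd.

\subsection{Generation by elements of small rank}
The theorem of Kemper quoted in the Introduction says that if $R^G$ is {\cm}, then no normal
subgroup of index $p$ contains all bireflections. The following result concerns arbitrary
normal subgroups of index divisible by $p$.

\begin{thm} \label{T:generation}
Assume that $k[V]^G$ is {\cm}.
\begin{enumerate}
\item[(a)] Let $N$ be a normal subgroup of $G$ such that $G/N$ has $p$-rank $s\ge 1$. Then
$G\setminus N$ contains a $p$-element of rank at most $s(2p-3)+1$.
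\item[(b)] If $G$ contains no bireflection of order $p$, or if the Sylow $p$-subgroups of $G$
are elementary abelian, then the small elements of $G$ generate a subgroup of index prime to
$p$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $N$ be a normal subgroup of index divisible by $p$. Choose a $p$-element $g\notin N$ with
$U=V^g$ maximal, and consider the critical pair $(H,M)=(G_U,G_U\cap N)$. Let $P$ be a Sylow
$p$-subgroup of $H$ containing $g$, and let $F=\bbF_{p^r}$ and $D$ be as in
Proposition~\ref{P:structure}. Both $R^H$ and $R^D$ are {\cm}, by
Lemma~\ref{L:isotropy}(a).

(a) Since $\Pbar$ embeds into $G/N$, we have $r\le s$. For $\nu=(2p-3,\dots,2p-3)$, formula
\eqref{E:weight} gives
$$
w(\nu)=(p-1)^2\sum_j\chi_j=(p-1)(p^r-1)\chi=0\ .
$$
Inflate $\eps^\nu$ along an $F$-linear surjection $\Pbar\to F$. The resulting class is
$K$-invariant, so it comes from $H^{|\nu|}(H/M,k)$ by Proposition~\ref{P:structure}(b). Its
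image in $H^{|\nu|}(P/D,R^D)$ is nonzero, because the surjection of elementary abelian groups
$P/D\to F$ splits and $k$ is a direct summand of $R^D$. Lemma~\ref{L:detect} now gives
$n\le\dim U+r(2p-3)+1$.

(b) Suppose that the subgroup $N$ generated by the small elements has index divisible by $p$.
The $p$-group $D$ has {\cm} invariants, so it is generated by bireflections \cite{ke1}; see
also \cite[Corollary 5.3]{lp}. Powers of bireflections are bireflections. So if $G$ has no
bireflection of order $p$, then $D=1$. Under either hypothesis, therefore, $P$ is elementary
abelian. Proposition~\ref{P:summary} shows that $g$ is small, contradicting $g\notin N$.
\end{proof}

We do not know whether the bound in (a) can be made independent of $s$ for all groups.


\section{Examples} \label{S:examples}

\subsection{Example: The affine group of the line}
Let $p$ be odd, let $G=\bbF_p\rtimes\bbF_p^*$, and let $V$ be the sum of $m$ copies of the
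permutation module $k^p$. Every element $g$ of order $p$ has $\dim V^g=m$, and
$$
\depth R^G=\min\{mp,\ m+2p-2\}\ ;
$$
see \cite[Theorem 5.11]{hashimoto} and \cite{ke3}. So equality holds in Theorem~\ref{T:depth}
for all $m\ge 2$. For $m=2$, the ring $R^G$ is {\cm} and all elements of order $p$ have rank
$2p-2$. Furthermore, the stabilizer of a monomial is either $G$ or a $p'$-group. Hence the
first nonzero positive cohomology of $R$ occurs in the same degree as that of $k$, which is
$2p-3$ \cite[Corollary 5.4]{lp}. Thus Theorem~\ref{T:mu} is sharp for odd $p$.

For $d=2$, and in particular for $p=2$, equality holds in Theorem~\ref{T:depth} whenever
$G=\langle g\rangle$ and $\rank g\ge 2$, by \cite{es}.

\subsection{Example: Vector invariants}
Let $V=V_0^{\oplus m}$, where $V_0$ is a faithful $G$-module, $p$ divides $|G|$, and
$m\ge 3$. An element $g$ of order $p$ with largest Jordan block of size $d$ has
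$\rank g\ge m(d-1)$. So $\rank g-b(g)$ is at least $m-2$ if $d=2$, and at least
$(m-2)(d-1)-1\ge m-2$ if $d\ge 3$. Theorem~\ref{T:depth} gives
$$
\dim R^G-\depth R^G\ge m-2\ .
$$
In particular, $R^G$ is not {\cm}, as conjectured in \cite[Vermutung 3.12]{ke2} and proved
for $p$-groups in \cite{cghsw}. Corollary~\ref{C:locus} gives the exact non-{\cm} locus.

\subsection{Example: Conjugation of matrices}
Let $G\le\PGL_m(k)$ be finite, with $m\ge 5$, and let $G$ act by conjugation on the space $V$
of $m\times m$-matrices. An element $g$ of order $p$ lifts to a unipotent matrix. Let $e$ be
the size of the largest Jordan block of this matrix. Its centralizer has dimension at most
$(m-e+1)^2+e-1$, so $\rank g\ge(e-1)(2m-e)>4e-3$. On the other hand, the Jordan blocks of $g$
on $V$ have size at most $2e-1$, so $b(g)\le 4e-3$. Hence $G$ has no small elements, and we
obtain, in every characteristic $p$:
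\begin{quote}
$R^G$ is {\cm} if and only if $p$ does not divide $|G|$.
\end{quote}

\subsection{Example: A nonlinear action} \label{SS:nonlinear}
The bound $2p-2$ of \cite[Corollary 5.4]{lp} for Sylow subgroups of order $p$ does not
require a linear action. For larger Sylow subgroups, linearity cannot be dropped. Let $q=p^r$
and let $G=\bbF_q\rtimes\bbF_q^*$ act by affine substitutions on
$$
B=k[\,(z-a)^{-1}\mid a\in\bbF_q\,]\ ,
$$
the coordinate ring of $\mathbb{P}^1\setminus\bbF_q$. By partial fractions, $B$ is the direct
sum of $k$ and a $G$-module that is free over the Sylow subgroup $\bbF_q$. The same then holds
for the regular ring $S=B^{\otimes c}$. So $H^i(G,S)=H^i(G,k)$ for $i>0$, and this vanishes
for $0<i<r(p-1)$ by \cite[\S11]{quillen}. By \cite[Corollary 4.2]{lp}, $S^G$ is {\cm} for
$c=r(p-1)+1$. However, each element of order $p$ fixes only the point
$(\infty,\dots,\infty)$, which has codimension $c$. As $r$ is arbitrary, neither
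Theorem~\ref{T:depth} nor Theorem~\ref{T:mu} extends to actions on regular rings with a
constant depending only on $p$.


\end{document}
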